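# The support of a killed exponential functional: a short proof via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behme, Lindner, Reker and Rivero determined the support of $\int_0^\tau e^{-\xi_{s-}}\,d\eta_s$ for all independent Lévy processes $\xi,\eta$ and an independent exponential time $\tau$. We give a short, self-contained proof of the whole classification. One application of Itô's formula yields two rules that the support must obey, and these rules determine its endpoints and exclude gaps. An independent appendix gives a short proof of the same authors' continuity criteria.

## 1. The theorem and earlier work

### Notation

A Lévy process $L$ has characteristic triplet $(\sigma_L^2,\nu_L,\gamma_L)$, with truncation $\mathbf 1_{|y|\le1}$. It has finite variation (*is FV*) if and only if $\sigma_L=0$ and $\int_{|y|\le1}|y|\,\nu_L(dy)<\infty$. In that case
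$$L_t=d_Lt+\sum_{s\le t}\Delta L_s,\qquad d_L=\gamma_L-\int_{|y|\le1}y\,\nu_L(dy).$$
It is a subordinator if and only if it is FV, has no negative jumps, and $d_L\ge0$. The zero process counts as a subordinator.

Call $L$ **coarse** if it is FV, $d_L=0$ and $0\notin\operatorname{supp}\nu_L$. Thus a coarse process is either zero or compound Poisson with jumps bounded away from $0$.

Throughout, $\xi$ and $\eta$ are real Lévy processes, $\tau$ is exponential with rate $q>0$, and all three are independent. Put
$$Z_t=\int_0^te^{-\xi_{s-}}\,d\eta_s,\qquad V=Z_\tau,\qquad S=\operatorname{supp}V,\qquad B=\operatorname{supp}\nu_\eta .$$
Replacing $\eta$ by $-\eta$ replaces $S$ by $-S$; we call this *reflection*. Let (P) be the condition that $\xi$ is a subordinator with $d_\xi>0$. Define
$$r(\xi,\eta)=\begin{cases}0&\text{if $-\eta$ is a subordinator},\\ d_\eta/d_\xi&\text{if (P) holds and $\eta$ is FV with $d_\eta>0$ and no positive jumps},\\ \infty&\text{otherwise.}\end{cases}$$

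### Statement

**Theorem 1** (Behme–Lindner–Reker–Rivero [1, Theorem 4.1]).

**(A)** $\sup S=r(\xi,\eta)$ and $\inf S=-r(\xi,-\eta)$.

**(B)** If $\eta$ is not coarse, then $S$ is an interval.

**(C)** Let $\eta$ be coarse and nonzero. Let $\Xi=\operatorname{supp}(-\xi_T)$, where $T$ is exponential with rate $\nu_\eta(\mathbb R)$ and independent of $\xi$. Then
$$S=\overline{\Big\{\sum_{j=1}^na_1\cdots a_j\,b_j:\ n\ge0,\ a_k\in e^{\Xi},\ b_j\in B\Big\}}.\tag{1}$$
In particular:

- **(C1)** If $\xi\equiv0$, then $S$ is the closure of the set of finite sums of elements of $B$, including the empty sum.
- **(C2)** If $-\xi$ is a subordinator and is not coarse, then $S$ is $\{0\}\cup[\min B,\infty)$, $(-\infty,\max B]\cup\{0\}$ or $\mathbb R$, according as the jumps of $\eta$ are positive, negative or of both signs.
- **(C3)** If $-\xi$ is not a subordinator, then in the same three cases $S$ is $[0,\infty)$, $(-\infty,0]$ or $\mathbb R$.

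This is the full theorem of [1], regrouped. Part (C) is their part (v), and (C3) is what they call the "remaining cases". Since $S$ is closed, (A) and (B) give the following table. With its reflection, it is their parts (i)–(iv).

| Part in [1] | $\eta$ | $S$ |
|---|---|---|
| (i) | zero | $\{0\}$ |
| (ii) | $\eta_t=d_\eta t$ with $d_\eta>0$ | $[0,d_\eta/d_\xi]$ under (P), otherwise $[0,\infty)$ |
| (iii) | of infinite variation, or not coarse with jumps of both signs | $\mathbb R$ |
| (iv) | a subordinator with jumps, not coarse | $[0,\infty)$ |
| (iv) | FV with $d_\eta>0$, with negative but no positive jumps | $(-\infty,d_\eta/d_\xi]$ under (P), otherwise $\mathbb R$ |

### Earlier proofs

For deterministic $\eta$, the support was found by Patie and Savov [2, Theorem 2.4] using the Wiener–Hopf factorisation. The unkilled problem, $\tau=\infty$, was solved by Behme, Lindner and Maejima [3].

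The only proof of the full Theorem 1 that I know is in [1, Section 8]. It is a long case analysis resting on four substantial results:

1. the characteristic triplet of $\int f\,d\eta$ for deterministic $f$ (Rajput–Rosiński);
2. the classification of supports of infinitely divisible laws [4, Theorem 24.10];
3. the Erickson–Maller criterion for convergence of $Z_t$ as $t\to\infty$;
4. the unkilled classification [3].

The proof in [3] uses in turn a construction on paths, Dufresne's identity, and theorems of Shtatland and Doney–Maller on the growth of Lévy processes. There are also general support theorems for equations with jumps [5, 6]. These require showing that whole controlled trajectories are approximated with positive probability.

### What is new

The contribution is the proof. It uses none of the results just listed. Beyond the Lévy–Itô decomposition and the Markov property, it needs only Itô's formula.

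Instead of constructing paths that reach a given point, we ask what must happen at a point where $S$ ends or has a gap. One test function answers this for Gaussian parts, jumps of infinite variation and drifts together. There is no conditioning on $\xi$, no deletion of jumps and no long-time analysis.

Several ingredients have precedents. Invariance of the support under random affine maps is familiar from the equation $X=AX+B$ [7, Section 2.5]. Lemma 2 below is a one-dimensional instance of the link between invariant sets and the positive maximum principle; see, for example, [8]. Bankovsky and Sly [9] use a process analogous to our $\eta+xU$ to study ruin. The random series behind (1) is the one used in [1].

## 2. Two rules for the support

**Lemma 2.** Let $L$ be a Lévy process with respect to a filtration satisfying the usual conditions. Let $H$ be adapted and càdlàg with $H_0=1$, and let $F\subset\mathbb R$ be closed. Suppose that, almost surely, $W_t=\int_0^tH_{s-}\,dL_s$ lies in $F$ for all $t\ge0$. Then:

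(a) $\operatorname{supp}\nu_L\subset F$.

(b) If $F\cap(0,\delta)=\emptyset$ for some $\delta>0$, then $L$ is FV and $d_L\le0$.

*Proof.* Drop the subscript $L$ from the triplet. Let $f\in C_c^\infty(\mathbb R)$ satisfy $f(0)=0$ and $f\le0$ on $F$. Put
$$g(w,h)=\gamma hf'(w)+\tfrac12\sigma^2h^2f''(w)+\int\big[f(w+hy)-f(w)-hyf'(w)\mathbf 1_{|y|\le1}\big]\nu(dy).$$
For $|h|\le2$ the integrand is bounded by a constant times $1\wedge y^2$. So $g$ is bounded and continuous on $\mathbb R\times[-2,2]$.

Let $\rho=\inf\{t:|H_t|>2\}$, which is positive. By Itô's formula, $f(W_{t\wedge\rho})-\int_0^{t\wedge\rho}g(W_s,H_s)\,ds$ is a local martingale. It is bounded on bounded time intervals, so it has mean zero. Hence
$$0\ge\frac1t\,Ef(W_{t\wedge\rho})=E\,\frac1t\int_0^{t\wedge\rho}g(W_s,H_s)\,ds\longrightarrow g(0,1)\qquad(t\downarrow0).$$
This is the maximum principle:
$$\gamma f'(0)+\tfrac12\sigma^2f''(0)+\int\big[f(y)-yf'(0)\mathbf 1_{|y|\le1}\big]\nu(dy)\le0.\tag{2}$$

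(a) We have $0=W_0\in F$. For every $f\ge0$ in $C_c^\infty(\mathbb R\setminus F)$, inequality (2) says $\int f\,d\nu\le0$. So $\nu(\mathbb R\setminus F)=0$.

(b) We may assume $\delta<1$. For $0<\varepsilon<\delta$ take
$$f(y)=(y+y^2/\varepsilon)\,\chi(y),$$
where $\chi$ is smooth, $[0,1]$-valued, equal to $1$ near $0$, and supported in $(-\varepsilon,\varepsilon)$. On $(-\varepsilon,0]$ we have $y\le f(y)\le0$. In particular $f\le0$ on $F$. Since $\nu((0,\delta))=0$ by (a), inequality (2) gives
$$\gamma+\frac{\sigma^2}{\varepsilon}+\int_{[-1,-\varepsilon]}|y|\,\nu(dy)-\int_{[\delta,1]}y\,\nu(dy)\le0.$$
Letting $\varepsilon\downarrow0$ shows that $\sigma=0$, that $\int_{|y|\le1}|y|\,\nu(dy)<\infty$, and that $d_L\le0$. ∎

**Lemma 3.** We have $0\in S$, and every $x\in S$ obeys the following rules.

**Jump rule.** $x+b\in S$ for all $b\in B$, and $e^{-a}x\in S$ for all $a\in\operatorname{supp}\nu_\xi$.

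**Drift rule.** Suppose $S\cap(x,x+\delta)=\emptyset$ for some $\delta>0$. Then $\eta$ is FV, so is $\xi$ if $x\ne0$, and
$$d_\eta\le x\,d_\xi ,$$
where the right side means $0$ if $x=0$. If instead $S\cap(x-\delta,x)=\emptyset$, the same holds with the inequality reversed.

*Proof.* Since $Z_\tau\in S$ a.s., Fubini's theorem gives $P(Z_t\in S)=1$ for almost every $t$. Letting $t\downarrow0$ along such times gives $0\in S$.

Fix $t$. On $\{\tau>t\}$,
$$V=Z_t+e^{-\xi_t}V',\qquad V'=\int_{(t,\tau]}e^{-(\xi_{s-}-\xi_t)}\,d\eta_s.\tag{3}$$
Given $\tau>t$, the variable $V'$ has the law of $V$ and is independent of $(Z_t,\xi_t)$, whose law is unchanged. So the set of $x$ for which $Z_t+e^{-\xi_t}x\in S$ a.s. has full measure under the law of $V$. This set is closed, and therefore contains $S$. By right-continuity, for each $x\in S$, almost surely
$$Z_t+e^{-\xi_t}x\in S\quad\text{for all }t\ge0.\tag{4}$$

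By Itô's formula, $e^{-\xi_t}=1+\int_0^te^{-\xi_{s-}}\,dU_s$, where $U$ is the Lévy process
$$U_t=-\xi_t+\tfrac12\sigma_\xi^2t+\sum_{s\le t}\big(e^{-\Delta\xi_s}-1+\Delta\xi_s\big).$$
Its jumps are $e^{-\Delta\xi}-1$. It is FV exactly when $\xi$ is, and then $d_U=-d_\xi$. Now (4) reads
$$\int_0^te^{-\xi_{s-}}\,d(\eta+xU)_s\in S-x .$$

Apply Lemma 2 with $L=\eta+xU$, $H=e^{-\xi}$ and $F=S-x$. Since $\eta$ and $xU$ are independent, their triplets add. Thus $\operatorname{supp}\nu_L$ contains $B$ and, if $x\neq0$, the points $x(e^{-a}-1)$ with $a\in\operatorname{supp}\nu_\xi$. So (a) gives the jump rule.

Also, $L$ is FV exactly when both $\eta$ and $xU$ are, and then $d_L=d_\eta-xd_\xi$. So (b), applied to $(L,F)$ or to $(-L,-F)$, gives the drift rule. ∎

## 3. Proof of Theorem 1

### (A) The endpoints

By reflection, it suffices to show that $m=\sup S$ equals $r=r(\xi,\eta)$. In the first case of the definition of $r$ we have $V\le0$. In the second, $V\le d_\eta\int_0^\infty e^{-d_\xi s}\,ds=r$. Together with $0\in S$, this gives $0\le m\le r$.

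To prove $m\ge r$, we may assume that $m<\infty$ and that $-\eta$ is not a subordinator. Apply the two rules at $m\in S$. They show that $\eta$ has no positive jumps, is FV, and satisfies $d_\eta\le md_\xi$. Since $-\eta$ is not a subordinator, $d_\eta>0$. Hence $m>0$, $\xi$ is FV, and $d_\xi>0$. By the jump rule at $m>0$, the process $\xi$ has no negative jumps. So we are in the second case of the definition, and $r=d_\eta/d_\xi\le m$.

### (B) No gaps

A *gap* is a bounded component $(u,v)$ of $\mathbb R\setminus S$. Suppose a gap exists. We show that $\eta$ is coarse.

If $b\in B$ and $0<|b|<v-u$, then $u+b$ or $v+b$ lies in the gap, contrary to the jump rule. Hence $0\notin B$.

At least one of $u,v$ is nonzero. The drift rule at these two points shows that $\xi$ and $\eta$ are FV, and that every gap satisfies
$$v\,d_\xi\le d_\eta\le u\,d_\xi .\tag{5}$$
In particular $d_\xi\le0$.

It remains to show that $d_\eta=0$. If not, we may assume $d_\eta>0$ by reflection. Then (5) forces $d_\xi<0$, and $u<0$ for every gap. By (A), $\sup S=\infty$. Since $0\in S$ and no gap starts in $[0,\infty)$, we get $[0,\infty)\subset S$.

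On the other hand, $S$ contains the negative number $u$, so $\eta$ is not a subordinator. Therefore $B$ contains some $b<0$. By the jump rule, $[nb,\infty)\subset S$ for all $n\ge1$. So $S=\mathbb R$, a contradiction.

### (C) Coarse $\eta$

Let $T_1<T_2<\cdots$ be the jump times of $\eta$, with $T_0=0$. Put
$$\beta_j=\Delta\eta_{T_j},\qquad\alpha_j=e^{-(\xi_{T_j}-\xi_{T_{j-1}})}.$$
These variables are all independent, $\beta_j$ has support $B$, and $\log\alpha_j$ has support $\Xi$. Almost surely $\xi$ does not jump at any $T_j$, so
$$Z_{T_n}=\sum_{j=1}^n\alpha_1\cdots\alpha_j\beta_j .$$
This is a continuous function of the $\log\alpha_j$ and $\beta_j$. Its support is therefore the closure of the set of $n$-term sums in (1). For an open set $O$,
$$P(V\in O)=\sum_{n\ge0}E\big[\mathbf 1_O(Z_{T_n})\,(e^{-qT_n}-e^{-qT_{n+1}})\big].$$
The weights are strictly positive, so $S$ is the closure of $\bigcup_n\operatorname{supp}Z_{T_n}$. This proves (1), and (C1) is the case $\Xi=\{0\}$.

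For the other two cases, observe that $-\xi_T$ is itself a killed exponential functional, that of the pair $(0,-\xi)$. So $0\in\Xi$, and (A) and (B) apply to $\Xi$.

*(C2).* Here (A) and (B) give $e^\Xi=[1,\infty)$. Taking $n=1$ in (1) gives $[1,\infty)\,b\subset S$ for every $b\in B$. If $B\subset(0,\infty)$, every nonempty sum in (1) is at least $\min B$, so $S=\{0\}\cup[\min B,\infty)$. The negative case follows by reflection. If $B$ contains $b'<0<b$, the jump rule gives $[b+nb',\infty)\subset S$ for all $n$, so $S=\mathbb R$.

*(C3).* Here (A) gives $\inf\Xi=-\infty$, so $e^\Xi$ contains arbitrarily small numbers $a>0$. In (1) take $a_1=a$, $a_2=\dots=a_n=1$, and all $b_j=b$. This gives $nab\in S$ for all $n\ge0$. As $S$ is closed, $[0,\infty)\,b\subset S$ for every $b\in B$. If all jumps of $\eta$ have one sign, the reverse inclusion is immediate from (1).

This completes the proof of Theorem 1. ∎

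**Remark (no killing).** The method also recovers the fact from [3] that the unkilled support is an interval. Suppose that $\xi_t\to\infty$ and $Z_t\to Z_\infty\in\mathbb R$ a.s., and let $S_\infty=\operatorname{supp}Z_\infty$. Identity (3) holds with $\tau=\infty$, so both rules hold for $S_\infty$.

Suppose $S_\infty$ has a gap $(u,v)$. As in (5), both processes are FV and $d_\xi\le0$. Since $\xi_t\to\infty$, there is some $a>0$ in $\operatorname{supp}\nu_\xi$. Iterating $x\mapsto e^{-a}x$ gives $0\in S_\infty$. The jump rule then gives $e^{-ka}nb\in S_\infty$ for all $k,n\ge0$ and $b\in B$, so $[0,\infty)\,b\subset S_\infty$. By reflection assume $u\ge0$. Then $\eta$ has no positive jumps, and $d_\eta\le0$ by (5). So $Z_\infty\le0$, contradicting $v>0$.

## Appendix. The continuity criteria

This appendix is not used above. It proves the other results on $V$ named in the title of [1]. Write $Ee^{izL_t}=e^{t\Psi_L(z)}$, and let $\nu^{\rm ac}$ be the absolutely continuous part of $\nu$.

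**Theorem 4** ([1, Theorem 5.1 and Proposition 5.5]). The variable $V$ has an atom if and only if $\eta$ is zero or compound Poisson, and then $P(V=0)>0$. It has a density under each of the following conditions.

1. $-\operatorname{Re}\Psi_\eta(z)/\log(1+|z|)\to\infty$ as $|z|\to\infty$.
2. $\nu_\eta^{\rm ac}(\mathbb R)=\infty$.
3. $\int\operatorname{Re}\frac1{1-\Psi_\xi(z)}\,dz<\infty$ and $\nu_\eta(\mathbb R)=\infty$.
4. $\nu_\xi^{\rm ac}(\mathbb R)=\nu_\eta(\mathbb R)=\infty$.
5. $\eta$ is FV and $d_\eta\ne0$.
6. $\xi$ is compound Poisson, and $\int_0^\infty e^{-pt}P(\eta_t\in\cdot)\,dt$ is absolutely continuous for some $p\ge0$.

Condition 1 covers $\sigma_\eta^2>0$ and Kallenberg's condition as listed in [1], because
$$-\operatorname{Re}\Psi_\eta(z)\ge\frac{z^2}3\Big(\sigma_\eta^2+\int_{|y|\le1/|z|}y^2\,\nu_\eta(dy)\Big).$$

For conditions 1, 5 and 6 we follow the ideas of [1]. For atoms and conditions 2–4, inserting one jump replaces the theory of infinitely divisible laws used there. Inserting a jump is a familiar device on Poisson space; compare [10].

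*Proof.* Mecke's formula [11, Theorem 4.1] states that a Poisson process $\Pi$ with $\sigma$-finite intensity $\mu$ satisfies
$$E\sum_{p\in\Pi}\Phi(p,\Pi)=\int E\,\Phi(p,\Pi+\delta_p)\,\mu(dp)$$
for measurable $\Phi\ge0$. For a Borel set $N$ and a Borel function $h:\mathbb R\to[0,1]$ with $h(0)=0$, it gives
$$E\Big[\mathbf 1_N(V)\sum_{s\le\tau}h(\Delta\eta_s)\Big]=E\int_0^\tau\!\!\int\mathbf 1_N(V+e^{-\xi_s}b)\,h(b)\,\nu_\eta(db)\,ds,\tag{6}$$
$$E\Big[\mathbf 1_N(V)\sum_{s\le\tau}h(\Delta\xi_s)\Big]=E\int_0^\tau\!\!\int\mathbf 1_N\big(Z_s+e^{-a}(V-Z_s)\big)\,h(a)\,\nu_\xi(da)\,ds.\tag{7}$$
Indeed, if $h$ vanishes on $[-\varepsilon,\varepsilon]$, apply the formula to the jumps of modulus greater than $\varepsilon$, holding everything else fixed. The arguments of $\mathbf 1_N$ on the right are the values of $V$ after inserting a jump at time $s$. Monotone convergence gives general $h$.

If $h$ has infinite integral against the relevant Lévy measure, the sum on the left is a.s. infinite. *In that case a finite right side forces $P(V\in N)=0$.*

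*No atoms when $\nu_\eta(\mathbb R)=\infty$.* Take $h(b)=1/\max(1,\nu_\eta(\{b\}))$ for $b\ne0$. The measure $h\nu_\eta$ is infinite and its atoms have mass at most $1$. If $N$ is a single point, the right side of (6) is at most $E\tau$. So $V$ has no atoms.

From now on, let $N$ be Lebesgue-null.

*Condition 2.* Choose $h$ with $h\nu_\eta=\nu_\eta^{\rm ac}$. The inner integral in (6) vanishes.

*Condition 4.* Choose $h$ with $h\nu_\xi=\nu_\xi^{\rm ac}$. Since $V$ has no atoms, (3) shows that $V\ne Z_s$ a.s. on $\{\tau>s\}$. So the right side of (7) vanishes.

*Condition 3.* We use the classical Fourier argument for occupation densities. Expanding the square gives
$$E\Big|\int_0^\infty e^{-s}e^{iz\xi_s}\,ds\Big|^2=\operatorname{Re}\frac1{1-\Psi_\xi(z)}.$$
By Plancherel's theorem, the measure $\int_0^\infty e^{-s}\delta_{\xi_s}\,ds$ a.s. has a density. In (6), take $h=\mathbf 1_{\mathbb R\setminus\{0\}}$ and integrate first in $s$. The result is zero.

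*Condition 1.* Given $\xi$ and $\tau$, the characteristic function of $V$ is $\exp\int_0^\tau\Psi_\eta(ze^{-\xi_s})\,ds$. As $e^{-\xi}$ is bounded away from $0$ on $[0,\tau]$, this is $O(z^{-2})$. So the conditional law has a density.

*Condition 5.* Almost every path of $Z$ is $d_\eta\int_0^te^{-\xi_s}ds$ plus a pure jump function of locally finite variation. It therefore has a nonzero derivative at almost every $t$. Each such $t$ lies in one of the sets
$$E_n=\{t:\ |Z_s-Z_t|\ge|s-t|/n\text{ whenever }|s-t|\le1/n\}.$$
On the intersection of $E_n$ with an interval of length $1/n$, the path has a Lipschitz inverse. Hence $\{t:Z_t\in N\}$ is null, and $\tau$ a.s. avoids it.

*Condition 6.* Let $R$ be the first jump time of $\xi$. The time $R\wedge\tau$ is exponential and independent of $\{R<\tau\}$. By the strong Markov property,
$$V\overset d=\eta_{R\wedge\tau}+\mathbf 1_{R<\tau}\,e^{-\Delta\xi_R}V',$$
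where $V'$ is an independent copy of $V$. The two summands are independent, and the first has a density by hypothesis.

Finally, if $\eta$ is zero or compound Poisson, it vanishes on $[0,\tau]$ with positive probability, so $P(V=0)>0$. Otherwise $\nu_\eta(\mathbb R)=\infty$, or $\sigma_\eta^2>0$, or condition 5 holds. We have excluded atoms in each of these cases. ∎
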